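\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PM}{\mathrm{PM}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dom}{dom}

\title{Adaptive Selection and\\ Lower Bounds for Fully Dynamic Approximate Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the update time needed to maintain a $(1-\eps)$-approximate maximum matching in an $n$-vertex bipartite graph under edge insertions and deletions. To our knowledge, no lower bound growing with $n$ was known for constant $\eps$, conditional or unconditional. We give one of each kind.

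Unconditionally, for $\eps=2^{-16}$, a pointer machine that treats edges as atoms needs amortized update time $\Omega(\sqrt{\log n}/\log\log n)$. On the word RAM, we reduce batch partial match retrieval on random strings to dynamic matching. Polylogarithmic update time at $\eps=1/\log^2 n$ would solve that problem in quasi-linear time, and polylogarithmic update time at $\eps=2^{-16}$ would do the same for a coded variant. If the overhead of bucketing for these problems is optimal up to a constant power, then update time $n^{o(1)}\poly(1/\eps)$ is impossible, and $\eps=2^{-16}$ requires update time $2^{\Omega(\sqrt{\log n}/\log\log n)}$. These hardness assumptions are new. We prove them for bucketing algorithms, but do not derive them from OMv or SETH.

All of the bounds come from an ``adaptive selection lemma,'' which lets one induced subgraph of a Ruzsa--Szemer\'edi-type graph pose polynomially many unrelated queries at once.
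\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{matching} is a set of edges no two of which share an endpoint. In \emph{fully dynamic matching}, an $n$-vertex graph changes by single edge insertions and deletions, and after each change an algorithm must hold a matching whose size, or weight, is at least $1-\eps$ times the optimum. Bernstein, Chen, Dudeja, Langley, Sidford and Tu~\cite{BCDLST} showed that in bipartite graphs weights cost only a factor $\poly(1/\eps)$, and \cite{BC,Chen} extended this to general graphs. All of these problems therefore rest on unweighted bipartite matching. The central question is whether that problem has update time $\poly(\log n,1/\eps)$, or at least $\polylog n$ for each constant $\eps$~\cite{BKS,Liu,Chen}.

With only insertions or only deletions, the answer is yes~\cite{BGS,BK,Chen}. With both, the published bounds include $O(\sqrt{|E|}/\eps^2)$~\cite{GP} and $\poly(1/\eps)\cdot n/2^{\Omega(\sqrt{\log n})}$~\cite{Liu}. For constant $\eps$ there is also a bound of $n^{o(1)}$ times the largest number of linear-size matchings in an ordered Ruzsa--Szemer\'edi (RS) graph~\cite{BG,AKK}.

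\paragraph{Lower Bounds for Dynamic Matching}
The hardness of exact matching under the online matrix-vector (OMv) conjecture~\cite{HKNS} yields only bounds polynomial in $1/\eps$. Liu~\cite{Liu} proved that update time $n^{1-\Omega(1)}\poly(1/\eps)$ is equivalent to a faster algorithm for an approximate version of OMv. Conjecturing that version to be hard excludes $\poly(\log n,1/\eps)$ time. However, the conjecture concerns polynomially small $\eps$ and says nothing about constant $\eps$~\cite{BG,MS}. Bhattacharya, Kiss, Saranurak and Wajc~\cite{BKSW} asked for conditional hardness at any approximation ratio, and for any unconditional lower bound.

\paragraph{Partial Match Retrieval}
Our source of hardness is a classical static problem~\cite{Riv,CIP,GGKS}: given strings, and patterns with wildcards, list the pairs that match. We use random inputs. For even $h$ and $\ell\ge4$, the problem $\PM(h,\ell)$ has strings of $h$ fields over an alphabet of size $\sigma=2^{4\ell^2}$. Independently,
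\begin{itemize}
\item each string is in the input with probability $2^{-\ell h-2}$, and
\item each pattern with exactly $h/2$ wildcards is in the input with probability $2^{-h}$.
\end{itemize}
Let $\nu$ be the expected number of input strings. The input and the output both have expected size $O(\nu)$. The \emph{overhead} of an algorithm is its expected running time divided by $\nu$.

Trying every set of wildcards for every string has overhead about $2^h$. Copying the strings into several hash tables lowers this to $\poly(h)\,2^{O(h/\ell)}$. Appendix~\ref{app} shows that no scheme of this kind beats $2^{\Omega(h/\ell)}$, and we know of no other algorithm that does.

\begin{hypothesis}\label{hyp}
\emph{Weak form:} for $\ell=\lceil2\log h\rceil$, the problem $\PM(h,\ell)$ cannot be solved in time $\nu\polylog\nu$.
\emph{Strong form:} there is $c>0$ such that, for $\ell=\lceil2\log h\rceil$ and for each fixed $\ell\ge4$, no algorithm has overhead $O(2^{ch/\ell})$.
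\end{hypothesis}

\paragraph{Our Contribution}
Our first result rules out polylogarithmic update time already at inverse polylogarithmic accuracy.

\begin{theorem}[Informal version of Theorem~\ref{thm:plain}]
Under the weak form of Hypothesis~\ref{hyp}, no fully dynamic algorithm maintains a $(1-1/\log^2n)$-approximate bipartite matching in polylogarithmic update time. Under the strong form, this accuracy needs update time $n^{\Omega(1/(\log\log n)^3)}$, and no algorithm has update time $n^{o(1)}\poly(1/\eps)$.
\end{theorem}

To reach constant $\eps$ we use \emph{coded partial match}. Here one bit of each field is constrained so that these bits form a codeword, and the wildcard sets come from a fixed list. Bucketing again has superpolylogarithmic overhead.

\begin{theorem}[Informal version of Theorem~\ref{thm:coded}]
Unless coded partial match has a quasi-linear time algorithm, no fully dynamic algorithm maintains a $(1-2^{-16})$-approximate bipartite matching in polylogarithmic update time. If the overhead of bucketing is optimal up to a constant power, the update time is $2^{\Omega(\sqrt{\log n}/\log\log n)}$.
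\end{theorem}

Both theorems apply to randomized algorithms with amortized update time against an oblivious adversary.

\paragraph{Techniques}
We start from the inner-product RS graphs of Fischer et al.~\cite{FLN}, and use pendant edges to force an induced subgraph, as in~\cite{GKK,Liu}. These graphs alone are easy for a dynamic algorithm. The new step is to apply two such tests in sequence. The first gives the endpoints of an edge a large piece of shared information, and the second depends on that information arbitrarily.

The other tools adapt known ideas. Our code uses matrices and rank-one perturbations, as does the degree-two short code graph~\cite{BKoS}. We pass from some matches to all matches by a sampling argument in the style of direct product theorems~\cite{IJKW}. The pointer machine argument follows Chazelle~\cite{Cha}; see~\cite{AN} for such bounds for wildcard search. The bucketing model follows~\cite{Riv,ALRW}.

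\paragraph{A Limitation of Our Lower Bounds}
We fall short of a word RAM lower bound from an established conjecture. Our hypotheses are average-case, their parameters are chosen to suit the reduction, and the coded one is the less natural of the two. The recent refutation of the 3SUM and APSP hypotheses~\cite{AV} is a reason for caution. The weak form, however, asserts no tight exponent: it fails only if an overhead of $2^{\Theta(h/\log h)}$ collapses to $\poly(h)$. Our bounds for constant $\eps$ are also subpolynomial, far below the known upper bounds.

\paragraph{Overview of the Paper}
Section~\ref{sec:prelim} has definitions and Section~\ref{sec:overview} explains the construction. Section~\ref{sec:lemma} proves the adaptive selection lemma, and Section~\ref{sec:framework} turns it into a reduction. Section~\ref{sec:apps} derives the lower bounds and Section~\ref{sec:open} lists open problems.

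\subsection{Additional Computational Models}

In the pointer machine model of range reporting, we need no hypothesis.

\begin{theorem}[Informal version of Theorem~\ref{thm:pointer}]
A pointer machine that treats edges as atoms needs amortized update time $\Omega(\sqrt{\log n}/\log\log n)$ to maintain a $(1-2^{-16})$-approximate bipartite matching, even with randomness and free computation.
\end{theorem}

For comparison, constant amortized time on a word RAM suffices for ratio $1/2$~\cite{Sol}, and for every constant $\eps$ when edges are only inserted~\cite{BK}.

\subsection{Applications}

Weighted and non-bipartite matching contain our instances, so all of the bounds hold for them. The conditional bounds also hold for offline algorithms and for the worst-case update time of partially dynamic algorithms (Corollary~\ref{cor}). The last consequence complements a result of~\cite{BC}, which shows that sublinear worst-case decremental algorithms would give sublinear fully dynamic ones.

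\section{Preliminaries}\label{sec:prelim}

\paragraph{General Notation}
Logarithms are base $2$, and $[L]=\{1,\dots,L\}$. We write $\oplus$ and $\ominus$ for coordinatewise addition and subtraction modulo $L$, and $x_J$ for the restriction of a vector $x$ to the coordinates in $J$. For a graph $H$, let $\mu(H)$ be its maximum matching size and $H[S,T]$ the subgraph of edges between $S$ and $T$.

\paragraph{Dynamic Algorithms}
An algorithm starts from the empty graph on $n$ vertices and always holds a matching of the current graph, which can be listed in time $O(n)$. For each fixed update sequence and each moment, the matching is $(1-\eps)$-approximate with probability at least $1/2$. The update time is $\U(n,\eps)\ge1$ if any $k$ updates take expected time at most $(k+n)\,\U(n,\eps)$.

\paragraph{Schemas}
One definition covers both partial match problems.

\begin{definition}
A \emph{schema} $\Pi$ consists of an integer $L\ge2$ and the following.
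\begin{enumerate}
\item A \emph{code} $\C\subseteq\{\pm1\}^m$, closed under coordinatewise multiplication.
\item A set $\V\subseteq\{\pm1\}^{m'}$ of $K=2^h$ \emph{keys}, at pairwise Hamming distance at least $d'\ge1$.
\item A family $\J$ of subsets of $[m]$, each of size at least $h$, with $K/h\le|\J|\le K$. For each $J\in\J$, the map $u\mapsto u_J$ is $g$-to-one on $\C$, and distinct elements of its image $\C_J$ are at distance at least $d\ge1$.
\end{enumerate}
We set
\[
Z=\frac{|\C|}{g},\quad N=L^{m+m'},\quad \lambda=\Big(1+\frac2L\Big)^{m+m'},\quad n=2(1+\lambda)N,\quad \theta=\frac{dd'}{4mm'},\quad \rho=\frac{KL^{m'}}{4g},
\]
and require $\rho\le1$. Note that $1/\theta\le\log^2N$.
\end{definition}

A \emph{record} is a pair $(x,u)\in[L]^m\times\C$. A \emph{pattern} is a triple $(J,\alpha,z)$ with $J\in\J$, $\alpha\in[L]^J$ and $z\in\C_J$. They \emph{match} if $x_J=\alpha$ and $u_J=z$.

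In the problem $\PM(\Pi)$, the set $P$ contains each record with probability $\rho$ and the set $Q$ contains each pattern with probability $1/K$, all independently. The task is to list all matches in $P\times Q$, with success probability at least $2/3$. We have
\[
\nu:=\E|P|=NZK/4,\qquad \E|Q|\le NZ .
\]
For each $J$, the expected number of matches that use $J$ is $\nu/K=NZ/4$.

\begin{definition}
Two records are \emph{$G$-close} if they agree on more than a $1/G$ fraction of the sets $J\in\J$. A schema is \emph{$G$-spread} if every record is $G$-close to at most $1/(4h\rho G)$ records, counting itself.
\end{definition}

\paragraph{Computational Model}
Except in Section~\ref{sec:pointer} we use a word RAM with $O(\log n)$-bit words. We assume that elements of $\C,\V,\J$ and $\C_J$ can be enumerated and sampled in time $\polylog N$ each, which holds for both of our schemas. A random subset of given density can be sampled in time proportional to its size, up to logarithmic factors and negligible error.

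\section{Technical Overview}\label{sec:overview}

\subsection{The Construction of Fischer et al.}

Take two copies of a box in $\mathbb Z^m$, and join $x$ on the left to $x+u$ on the right for sign vectors $u$. Fix a sign vector $z$. Along an edge, $\langle z,\cdot\rangle$ grows by $m-2\Delta$, where $\Delta$ counts the coordinates in which $u$ and $z$ differ. Keep the left vertices whose inner product with $z$ lies in a short window modulo $4m$. Keep the right vertices whose inner product lies in the same window moved by $m$. Only edges with $u=z$ survive. Giving every discarded vertex a pendant edge costs $O(n)$ updates, and forces an approximate matching to contain many surviving edges.

\subsection{Why One Test Is Not Enough}

An algorithm can file each edge under its direction $u$ on arrival, and later read the list for $z$. Testing only a subset $J$ of the coordinates does not help, since the algorithm then reads several lists that are all useful.

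To defeat filing, the wanted direction should vary with the position $x$. But the two ends of an edge have different positions. They would test unrelated directions, and a wrong edge would pass as often as an independent pair of vertices does.

\subsection{Leveraging Shared Information: Adaptive Selection}

We use two tests, on separate coordinates. The first enforces $u_J=z$. If an edge passes it, both endpoints know $x_J$: the left one holds it, and the right one subtracts $z$. The second test can therefore use a direction $\kappa(x_J)$ that is chosen freely for each value of $x_J$. This test is meaningless when the endpoints disagree about $x_J$, but such edges have already failed the first test.

Each value of $x_J$ now selects the edges whose record $(x,u)$ matches one pattern, so one round of $O(n)$ updates poses up to $L^{|J|}$ patterns. We keep only a $1/(4g)$ fraction of the edges, so that trying all candidates is slow. We also change $J$ from round to round, so that no way of filing the edges suits many rounds.

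The first test must be exact, and it keeps a $\Theta(d/m)$ fraction of the vertices. For constant $\eps$ we thus need a code with many restrictions, each having both linear distance and a large kernel. Measuring a binary matrix by random rank-one functionals gives such a code.

\section{The Adaptive Selection Lemma}\label{sec:lemma}

Fix a schema. Its \emph{host graph} has the $N$ left vertices $(x,\xi)\in[L]^m\times[L]^{m'}$ and the $\lambda N$ right vertices $(y,\eta)\in\{0,\dots,L+1\}^{m}\times\{0,\dots,L+1\}^{m'}$. For each left vertex $(x,\xi)$, each $u\in\C$ and each $v\in\V$, the edge $(x,\xi,u,v)$ joins $(x,\xi)$ to $(x+u,\xi+v)$.

A \emph{selector} is a triple $(J,z,\kappa)$, where $J\in\J$, $z\in\C_J$, and $\kappa$ is a partial function from $[L]^J$ to $\V$. It \emph{selects} the edge $(x,\xi,u,v)$ if $u_J=z$ and $\kappa(x_J)=v$. The selected edges at any vertex have distinct values of $u$, so there are at most $g$ of them. A left vertex with $x_J\in\dom\kappa$ has exactly $g$.

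\begin{lemma}[Adaptive Selection Lemma]\label{lem:select}
For every selector there are random sets $S$ of left vertices and $T$ of right vertices with these properties.
\begin{enumerate}
\item A host edge joins $S$ to $T$ if and only if it is selected and its left end is in $S$.
\item A left vertex is in $S$ with probability $\theta$ if $x_J\in\dom\kappa$, and is never in $S$ otherwise.
\item Membership is decided in time $\polylog N$ with one evaluation of $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\{0,\dots,2d-1\}\subseteq\mathbb Z_{4m}$ and $W'=\{0,\dots,2d'-1\}\subseteq\mathbb Z_{4m'}$. Choose $s\in\mathbb Z_{4m}$ and $s'\in\mathbb Z_{4m'}$ uniformly and independently. Put $(x,\xi)$ in $S$ if $x_J\in\dom\kappa$ and
\[
\langle z,x_J\rangle+s\in W,\qquad \langle\kappa(x_J),\xi\rangle+s'\in W'.
\]
Put $(y,\eta)$ in $T$ if $y_J-z\in\dom\kappa$ and
\[
\langle z,y_J\rangle-|J|+s\in W,\qquad \langle\kappa(y_J-z),\eta\rangle-m'+s'\in W'.
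\]
Properties 2 and 3 are immediate.

Suppose $(x,\xi,u,v)$ joins $S$ to $T$, and let $y=x+u$. If $\Delta$ is the distance between $u_J$ and $z$, then
\[
\langle z,y_J\rangle-|J|=\langle z,x_J\rangle-2\Delta .
\]
So $2\Delta$ is congruent modulo $4m$ to an integer of absolute value less than $2d$. Since $\Delta,d\le m$, this forces $\Delta<d$, and hence $u_J=z$. Therefore $y_J-z=x_J$, and both endpoints use the same key $\kappa(x_J)$. The same argument modulo $4m'$ shows that $v$ is at distance less than $d'$ from this key, so $v=\kappa(x_J)$.

Conversely, along a selected edge the two quantities tested on the right equal those tested on the left.
\end{proof}

For a spanning subgraph $H$ of the host graph, define $H^+_{S,T}$ by giving each vertex a new private twin and joining each vertex outside $S\cup T$ to its twin. This graph is bipartite and has $n$ vertices.

\begin{lemma}\label{lem:pendant}
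If $\eps\le\theta/(128\lambda)$, then every $(1-\eps)$-approximate matching of $H^+_{S,T}$ contains at least $\mu(H[S,T])-\theta N/64$ edges of $H[S,T]$.
\end{lemma}

\begin{proof}
Let $k$ host vertices lie outside $S\cup T$. The optimum is at least $k+\mu(H[S,T])$ and at most $n/2\le2\lambda N$. Every edge outside $H[S,T]$ contains one of those $k$ vertices, so a matching has at most $k$ such edges. Finally, $\eps\cdot2\lambda N\le\theta N/64$.
\end{proof}

A \emph{round} inserts the pendant edges for $(S,T)$, inspects the matching, and deletes the pendant edges again. It uses $O(\lambda N)$ updates. Suppose the update sequence is random but independent of the algorithm's coins. By Lemma~\ref{lem:pendant}, the expected number of edges of $H[S,T]$ in the inspected matching is at least
\begin{equation}\label{eq:found}
\tfrac12\big(\E\,\mu(H[S,T])-\theta N/64\big).
\end{equation}

\section{Framework}\label{sec:framework}

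Throughout this section, $\eps\le\theta/(128\lambda)$, and we have a dynamic algorithm with update time $\U=\U(n,\eps)$.

\subsection{Finding a Fraction of the Matches}

\begin{lemma}\label{lem:fraction}
There is a procedure for $\PM(\Pi)$ with expected time $\lambda\nu\,\U\polylog N$ that outputs only matches. Every matching pair of a record and a pattern, conditioned on being in the input, is output with probability at least $\beta=\theta/20$.
\end{lemma}

\begin{proof}
Choose an independent uniform shift $\tau_v\in[L]^m$ for each key $v$. For each $(x,u)\in P$, choose $v\in\V$ and $\xi\in[L]^{m'}$ uniformly, and insert the host edge $(x\oplus\tau_v,\xi,u,v)$. Call the resulting graph $H$. Given the shifts, each host edge can come from exactly one record, and it is present with probability $\rho/(KL^{m'})=1/(4g)$.

For each $J\in\J$ and $z\in\C_J$, run one round with the following selector. Let $\kappa(\alpha)$ be any key $v$ with $(J,\alpha\ominus(\tau_v)_J,z)\in Q$, and leave it undefined if there is none. If the edge made from $(x,u)$ is selected, then $u_J=z$ and $(J,x_J,z)\in Q$. So each inspected edge of $H[S,T]$ gives a match, which we output. No match is output twice.

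\paragraph{Running Time}
There are at most $KZ$ rounds, so the expected number of updates is $O(\nu+\lambda NKZ)=O(\lambda\nu)$. Building all the functions $\kappa$ takes $K|Q|$ dictionary operations, and $K\,\E|Q|\le4\nu$.

\paragraph{Number of Matches Found}
Fix $J,z$ and $\alpha$, and let $X$ count the keys eligible for $\kappa(\alpha)$. Then $\E X=1$. The patterns tested for two distinct keys coincide with probability $L^{-|J|}\le1/K$, so both keys are eligible with probability at most $2/K^2$. Hence $\E X^2\le3$ and $\Pr[X>0]\ge1/3$. By Lemma~\ref{lem:select}, $\E|S|\ge\theta N/3$.

Now condition on $Q$, the shifts, $S$ and $T$. Exactly $g|S|$ host edges join $S$ to $T$, and each shares an endpoint with fewer than $2g$ of the others. These neighbors have a different $u$, so they come from other records and are independent of it. Each such edge is therefore present and isolated in $H[S,T]$ with probability at least $\frac1{4g}(1-\frac{2g}{4g})=\frac1{8g}$. Thus $\E\,\mu(H[S,T])\ge\theta N/24$. By~\eqref{eq:found}, the round finds at least $\theta N/80$ matches in expectation. Summing over $z$, the expected number of matches found that use $J$ is at least $\beta\cdot NZ/4$, which is a $\beta$ fraction of their expected total.

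\paragraph{Symmetry}
The maps $(x,u)\mapsto(x\oplus x_0,u\cdot u_0)$, for $x_0\in[L]^m$ and $u_0\in\C$, extend to patterns. They preserve matches and the input distribution, and they act transitively on the matching pairs that use a given $J$. Apply a uniformly random such map to the input first, and undo it on the output. The average guarantee then holds for every pair.
\end{proof}

\subsection{From a Fraction to All Matches}

Repeating the procedure is not enough, since it may always miss the same pairs. We instead repeat it on noisy copies of the input.

\begin{lemma}\label{lem:all}
With $O(\beta^{-3}\log^3N)$ calls to the procedure of Lemma~\ref{lem:fraction}, each on an input distributed as in $\PM(\Pi)$, we can list all matches with probability $1-O(N^{-2})$.
\end{lemma}

\begin{proof}
View the input as a vector of independent bits, one for each record and each pattern. Let $k=\lceil40\beta^{-1}\ln N\rceil$. A \emph{noisy copy} keeps each bit with probability $1/k$ and resamples it otherwise. It has the input distribution, and can be generated in expected time $\nu\polylog N$. We run the procedure on $\lceil20k^2\beta^{-1}\ln N\rceil$ noisy copies, and keep the outputs that lie in $P\times Q$.

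Fix a matching pair $e$, and let $I$ consist of all bits other than the two for $e$. Let $f(I)$ be the probability that the procedure outputs $e$ when both of those bits are $1$. Then $\E f(I)\ge\beta$. Let $\bar f(I)$ be the expectation of $f$ over a noisy copy of $I$. We claim that
\begin{equation}\label{eq:noise}
\Pr_I[\bar f(I)<\beta/4]\le2e^{-\beta k/8}\le2N^{-5}.
\end{equation}
To see this, color the bits of $I$ uniformly and independently with $k$ colors. Let $I_c$ keep the bits of color $c$ and resample the rest, and let $A$ be the average of $f(I_1),\dots,f(I_k)$. Given the coloring, the $I_c$ are independent and each is distributed as $I$. A Chernoff bound gives $\Pr[A<\beta/2]\le e^{-\beta k/8}$. Given $I$ instead, each $I_c$ is a noisy copy, so $\E[A\mid I]=\bar f(I)$. Whenever $\bar f(I)<\beta/4$, Markov's inequality gives $\Pr[A<\beta/2\mid I]\ge1/2$. This proves~\eqref{eq:noise}.

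If $e$ is in the input and $\bar f(I)\ge\beta/4$, then each call outputs $e$ with probability at least $\beta/(4k^2)$. All calls miss it with probability at most $N^{-5}$. There are at most $L^m2^mK\le N^3$ matching pairs, so a union bound finishes the proof.
\end{proof}

\subsection{Putting Everything Together}

Since $1/\beta=O(\log^2N)$, the two lemmas give our reduction.

\begin{theorem}\label{thm:reduction}
Let $\Pi$ be a schema and $\eps\le\theta/(128\lambda)$. A fully dynamic $(1-\eps)$-approximate bipartite matching algorithm with update time $\U(n,\eps)$ solves $\PM(\Pi)$ with overhead $\lambda\cdot\U(n,\eps)\cdot\polylog N$.
\end{theorem}

\section{Applications}\label{sec:apps}

\subsection{Plain Partial Match}

\begin{theorem}\label{thm:plain}
Consider fully dynamic $(1-\eps)$-approximate bipartite matching.
\begin{enumerate}
\item Update time $\polylog n$ at $\eps=1/\log^2n$ refutes the weak form of Hypothesis~\ref{hyp}.
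\item Update time $n^{o(1/(\log\log n)^3)}$ at $\eps=1/\log^2n$ refutes the strong form.
\item Update time $n^{o(1)}\eps^{-C}$ for all $\eps$, with $C$ constant, refutes the strong form.
\end{enumerate}
\end{theorem}

\begin{proof}
We express $\PM(h,\ell)$ as a schema. Let $L=2^{\ell-1}$, $m=4\ell h$, $m'=h$, $\C=\{\pm1\}^m$ and $\V=\{\pm1\}^h$. Split $[m]$ into $h$ fields of $4\ell$ coordinates, and let $\J$ consist of the unions of $h/2$ fields. A field of a record has $(2L)^{4\ell}=\sigma$ possible values. We have $g=2^{2\ell h}$ and $KL^{m'}=2^{\ell h}$, so $\rho=2^{-\ell h-2}$, as required. Also $d=d'=1$, and
\[
\theta=\frac1{16h^2\ell},\qquad \lambda\le e^{20\ell h/2^\ell},\qquad 4h\ell(\ell-1)\le\log n=O(h\ell^2).
\]

Take $\ell=\lceil2\log h\rceil$. For large $h$ we have $\lambda\le2$ and $1/\log^2n\le\theta/256$, so Theorem~\ref{thm:reduction} applies with $\eps=1/\log^2n$. The overhead is $\U\cdot\poly(h)$. It is $\polylog\nu$ in case 1. In case 2 it is $2^{o(h/\ell)}$, because $\log n=\Theta(h\log^2h)$.

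In case 3, fix $\ell$ and take $\eps=\theta/(128\lambda)$. The overhead is at most
\[
\lambda^{C+1}2^{o(h)}\le2^{30(C+1)\ell h/2^\ell+o(h)}.
\]
For any $c>0$, this is $O(2^{ch/\ell})$ once $\ell$ is a large enough constant.
\end{proof}

\subsection{Constant Accuracy}

\begin{lemma}\label{lem:code}
For every large power of two $h$, there is a $2^{h/4}$-spread schema $\Pi_h$ with $K=2^h$, $\theta=2^{-8}$, $\lambda\le2$ and $\log n=\Theta(h^2\log^2h)$.
\end{lemma}

\begin{proof}
Set $r=32h\log h$, $m=128hr$, $m'=8h$ and $L=4(m+m')$. For large $h$ we have $m,L\le h^3$, and $\lambda\le e^{1/2}$. Let $\V$ be a random linear code of dimension $h$ and length $8h$. Its distance is at least $d'=m'/4$ except with probability $2^he^{-h}$.

Choose $b_j\in\F_2^h$ and $c_j\in\F_2^r$ uniformly and independently for $j\in[m]$. For $A\in\F_2^{h\times r}$ and nonzero $a\in\F_2^h$, define
\[
u(A)_j=(-1)^{b_j^\top Ac_j},\qquad J_a=\{j:\langle a,b_j\rangle=0\}.
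\]
Let $\C$ consist of all the $u(A)$, and let $\J$ consist of all the $J_a$.

\paragraph{Distance}
If $A=ac^\top$ for some $c\in\F_2^r$, then $u(A)$ is all ones on $J_a$. Otherwise some column of $A$ lies outside the span of $a$, so at least half of the vectors $b\perp a$ have $b^\top A\ne0$. Each $j$ then satisfies $j\in J_a$ and $u(A)_j=-1$ with probability at least $1/8$. By a Chernoff bound, at least $m/16$ indices do so, except with probability $e^{-m/64}=e^{-2hr}$. There are at most $2^{2hr}$ pairs $(a,A)$, so with probability $1-o(1)$ this holds for all of them.

It follows that $A\mapsto u(A)$ is injective, and that the $2^h-1$ sets $J_a$ are distinct and have size at least $m/16\ge h$. Moreover $g=2^r$ and $d=m/16$, so $\theta=2^{-8}$.

\paragraph{Spread}
If $h/2$ of the $b_j$ have rank at most $h/4$, then at least $h/4$ of them lie in the span of their predecessors, a space of dimension at most $h/4$. The probability that this happens for some $h/2$ indices is at most $(2m)^{h/2}2^{-3h^2/16}=o(1)$. So assume that any $h/2$ of the $b_j$ have rank greater than $h/4$.

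Suppose two records differ in at least $h/2$ coordinates. They agree on $J_a$ only if $\langle a,b_j\rangle=1$ at all of these coordinates. At most $2^{3h/4-1}$ vectors $a$ qualify, which is at most a $1/G$ fraction for $G=2^{h/4}$. Hence a record is $G$-close to at most $(2mL)^{h/2}\le h^{4h}$ records. On the other hand $g=h^{32h}$, $L^{m'}\le h^{24h}$ and $hGK\le h^h$, so
\[
\frac1{4h\rho G}=\frac{g}{hGKL^{m'}}\ge h^{7h}.
\]
Thus $\rho\le1$, and the schema is $G$-spread.
\end{proof}

Fix such a schema for each $h$. \emph{Coded partial match} is the problem $\PM(\Pi_h)$, with the $\poly(h)$-bit description of $\Pi_h$ given in the input. Trying every $J$ for every record has overhead $2^{O(h)}$. By Appendix~\ref{app}, every bucketing scheme has overhead $2^{\Omega(h)}$.

\begin{theorem}\label{thm:coded}
Let $\eps=2^{-16}$. Update time $\polylog n$ for fully dynamic $(1-\eps)$-approximate bipartite matching solves coded partial match in time $\nu\polylog\nu$. Update time $2^{o(\sqrt{\log n}/\log\log n)}$ solves it with overhead $2^{o(h)}$.
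\end{theorem}

\begin{proof}
We have $\theta/(128\lambda)\ge2^{-16}$ and $h=\Theta(\sqrt{\log n}/\log\log n)$. Apply Theorem~\ref{thm:reduction}.
\end{proof}

\subsection{The Pointer Machine Model}\label{sec:pointer}

\paragraph{Model Definition}
Memory consists of nodes. A node holds two pointers, at most one edge, and arbitrary other data. Initially there is a root and one node for each vertex. An update begins by \emph{reaching} the root, the nodes of the edge's endpoints, and a node created to hold that edge when it was inserted. In one step the algorithm may do one of the following:
\begin{itemize}
\item follow a pointer out of a reached node, or create an empty node, thereby reaching it;
\item set a pointer of a reached node to a reached node;
\item copy an edge from one reached node to another.
\end{itemize}
To add an edge to its matching, it must have reached a node holding that edge. This is the sense in which edges are atoms. Only steps are charged. Decisions may depend on random coins and on the entire memory, but not on future updates.

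\begin{theorem}\label{thm:pointer}
Every such algorithm that maintains a $(1-2^{-16})$-approximate bipartite matching has update time $\Omega(\sqrt{\log n}/\log\log n)$ for infinitely many $n$.
\end{theorem}

We use the schema $\Pi_h$, with $G=2^{h/4}$. A \emph{random selector} has $J$ and then $z$ uniform, and $\kappa$ a uniformly random total function. It selects each host edge with probability $p=1/(ZK)$. Note that $p\le1/G$.

\begin{lemma}\label{lem:graph}
The host graph has a spanning subgraph $H$ with at most $4N/p$ edges such that, for a random selector, $\E\,\mu(H[S,T])\ge\theta N/32$, and any two distinct edges of $H$ are both selected with probability at most $2p/G$.
\end{lemma}

\begin{proof}
Call two distinct host edges \emph{close} if their records $(x,u)$ are $G$-close. An edge is close to at most $KL^{m'}/(4h\rho G)\le g$ others. Sample each host edge with probability $1/(8g)$, and then delete every sampled edge that is close to another sampled edge.

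Consider two remaining edges, and condition on $J$. If their records agree on $J$, which has probability at most $1/G$, then both are selected with probability at most $p$. If their $u_J$ differ, they are never both selected. Otherwise their $x_J$ differ and the two values of $\kappa$ are independent, so both are selected with probability at most $p/K$. The total is at most $2p/G$.

For fixed $S$ and $T$, each of the $g|S|$ host edges between them remains and is isolated in $H[S,T]$ with probability at least $\frac1{8g}(1-\frac{3g}{8g})\ge\frac1{16g}$. Let $\bar\mu(H)$ be the average of $\mu(H[S,T])$ over the selector and the sets. Over the choice of $H$, we get $\E\,\bar\mu(H)\ge\theta N/16$ and $\E|H|\le N/(8p)$, where $|H|$ counts edges. So some $H$ satisfies
\[
\bar\mu(H)-\theta p|H|/4\ge\theta N/32 .
\]
Since $\bar\mu(H)\le\E|S|=\theta N$, this $H$ has at most $4N/p$ edges.
\end{proof}

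\begin{proof}[Proof of Theorem~\ref{thm:pointer}]
Let $t\ge1$ be the update time. We show that $t=\Omega(h)$, so we may assume $t\le h$. Insert the graph $H$ of Lemma~\ref{lem:graph}, and run $1/p$ rounds with independent random selectors. This takes $O(N/p)$ updates. Hence the expected memory size is always $O(tN/p)$, and some fixed round takes $O(tN)$ steps in expectation.

Consider that round, up to its inspection. Let $\mathcal M$ be the memory at its start, and call the nodes of $\mathcal M$ \emph{old}. The round's selector is independent of $\mathcal M$ and of the matching at the start. By~\eqref{eq:found}, the inspected matching has at least $\theta N/128$ selected edges of $H$ in expectation. In expectation, at most $pN=o(N)$ of them were in the matching at the start. For each of the others, call the first node reached in this round that holds it a \emph{target}. A target is old and already held that edge in $\mathcal M$, because copying an edge requires reaching it first. So the expected number of targets is $\Omega(N)$.

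Call the root and the vertex nodes \emph{entries}. There are $O(N)$ of them. A pointer set during the round leads to a node reached earlier in the round. So every reached old node other than an entry was first reached along a pointer of $\mathcal M$. These pointers form a forest rooted at entries, and each of them cost a step.

Let $\delta=h/16$, so that $4^\delta=\sqrt G$. We split the targets into three kinds.
\begin{enumerate}
\item \emph{Targets at depth less than $\delta$.} Only $O(N2^\delta)$ old nodes are this near to an entry, and each holds a selected edge with probability at most $p$. The expected number of such targets is $O(N2^\delta/G)=o(N)$.
\item \emph{Targets that share with another target an ancestor within $\delta$ pointers of both.} In $\mathcal M$, at most $|\mathcal M|\,4^{\delta+1}$ ordered pairs of nodes are within $\delta$ pointers of a common node. Distinct targets hold distinct selected edges of $H$. By Lemma~\ref{lem:graph}, the expected number of such targets is at most
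\[
O(tN/p)\cdot4^{\delta+1}\cdot2p/G=O(tN/\sqrt G)=o(N).
\]
\item \emph{All other targets.} The paths of $\delta$ pointers going up from these targets are disjoint. Their expected number is therefore $O(tN/\delta)$.
\end{enumerate}
Adding up gives $\Omega(N)\le o(N)+O(tN/\delta)$. Hence $t=\Omega(h)=\Omega(\sqrt{\log n}/\log\log n)$.
\end{proof}

\subsection{Offline and Partially Dynamic Models}

\begin{corollary}\label{cor}
Theorems~\ref{thm:plain} and~\ref{thm:coded} also hold for:
\begin{enumerate}
\item offline algorithms, which see the whole update sequence in advance;
\item the worst-case update time of incremental algorithms;
\item the worst-case update time of decremental algorithms whose initialization costs at most the update time per edge and vertex.
\end{enumerate}
\end{corollary}

\begin{proof}
The update sequence in Lemma~\ref{lem:fraction} does not depend on the algorithm's answers, which gives item 1. For item 2, end each round by undoing its memory writes instead of deleting the pendant edges. For item 3, start with $H$ and all pendant edges. In each round, delete those at $S\cup T$, inspect the matching, and undo.
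\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item The main problem left is to base a superpolylogarithmic bound for constant $\eps$ on an established worst-case conjecture. A polynomial bound would be better still.
\item Our constant $\eps$ is small, and our reductions need the edges of the matching. Do the bounds extend to every ratio above $1/2$, or to algorithms that only estimate the matching size?
\end{enumerate}

\appendix
\section{Bucketing Requires Large Overhead}\label{app}

Identify a pattern $q$ with the set of records that match it. A \emph{bucketing scheme} fixes a family of sets of records, called buckets, before seeing the input. For each pattern $q$ it also fixes a subfamily $\B(q)$ that covers $q$. It pays $|B\cap P|$ to fill each bucket $B$. For each $q\in Q$ and $B\in\B(q)$, it pays $1+|B\cap P|$ to probe $B$. Hash tables on projections and enumeration of wildcard values both have this form.

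\begin{lemma}\label{lem:bucket}
On a $G$-spread schema, every bucketing scheme has overhead at least $\sqrt{G/(8h)}$.
\end{lemma}

\begin{proof}
Let $R$ be the set of all records, so that $\nu=\rho|R|$. Let the overhead be $\Gamma$, and assume $\Gamma\le G$. The costs of filling and probing give
\[
\sum_B|B|\le\Gamma|R|,\qquad \sum_q\sum_{B\in\B(q)}(1/\rho+|B|)\le\Gamma K|R|\le h\Gamma|\J||R| .
\]
Call a pair $(q,B)$ with $B\in\B(q)$ \emph{heavy} if $|B\cap q|\ge(1/\rho+|B|)/(2h\Gamma)$. The sum of $|B\cap q|$ over all pairs is at least $\sum_q|q|=|\J||R|$. Pairs that are not heavy contribute at most $|\J||R|/2$, so heavy pairs contribute at least $|\J||R|/2$.

For a heavy pair, $|B\cap q|\ge1/(2h\rho G)$, which is at least twice the number of records $G$-close to any one record. So $B\cap q$ contains at least
\[
|B\cap q|^2/2\ge|B\cap q|\,|B|/(4h\Gamma)
\]
ordered pairs of records that are not $G$-close. Each such pair lies in at most $|\J|/G$ patterns. For a fixed $B$, the heavy pairs therefore contribute at most $4h\Gamma|B||\J|/G$. Summing over $B$ gives $|\J||R|/2\le4h\Gamma^2|\J||R|/G$.
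\end{proof}

For coded partial match, Lemmas~\ref{lem:code} and~\ref{lem:bucket} give overhead $2^{\Omega(h)}$.

For $\PM(h,\ell)$, let $w=\lfloor h/(10\ell)\rfloor$ and $G=2^w$. Two strings that differ in at least $w$ fields agree on at most a $2^{-w}$ fraction of $\J$. So a string is $G$-close to at most $2^h\sigma^w\le2^{h+0.4\ell h}$ strings. For $\ell\ge4$ this is at most $2^{\ell h}/(hG)=1/(4h\rho G)$. The schema is thus $G$-spread, and the overhead is $2^{\Omega(h/\ell)}$ for all parameters in Hypothesis~\ref{hyp}.

This bound is tight up to the constant in the exponent. Let $w'=\lceil h/(4\ell)\rceil+1$, so that $\sigma^{w'}\ge1/\rho$, and let $h$ be large. Choose $O(h4^{w'})$ random sets of $w'$ fields. With high probability, every set of $h/2$ wildcards contains one of them. For each chosen set, bucket the strings by their other fields. A pattern then probes $\sigma^{h/2-w'}\le\rho\sigma^{h/2}$ buckets, which is at most its expected number of matches, and every string in those buckets matches it. The overhead is $\poly(h)\,2^{O(h/\ell)}$.

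\end{document}
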